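# A short proof of the Filip–Tosatti nonlinearizability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blow up nine points of a smooth plane cubic. Filip and Tosatti proved that, for a dense $G_\delta$ set of configurations, the strict transform of the cubic has non-torsion normal bundle and no holomorphic tubular neighborhood. This answered a problem of Ogus. We give a short proof that uses no normal forms, formal power series or moduli of elliptic surfaces. It also shows that eight of the points can be prescribed, provided they are linearly independent in the group law of the cubic.

## 1. Introduction

Let $E\subset\mathbb P^2$ be a smooth complex cubic, with a flex as the origin of its group law. Let $B\subset E^9$ be the space of configurations $p=(p_1,\dots,p_9)$ of distinct points, with its Euclidean topology. Write $S_p$ for the blow-up of $\mathbb P^2$ at these points and $C_p\subset S_p$ for the strict transform of $E$. We identify $C_p$ with $E$. It is an anticanonical curve with normal bundle
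$$N_p=\mathcal O_{\mathbb P^2}(3)|_E\otimes\mathcal O_E(-[p_1]-\dots-[p_9]).$$
This bundle has degree zero, and its order in $\operatorname{Pic}^0(E)$ equals the order of the point
$$\sigma(p)=p_1+\dots+p_9\in E.$$

The embedding $C_p\subset S_p$ is *linearizable* if a neighborhood of $C_p$ is biholomorphic to a neighborhood of the zero section of $N_p$, by a map that is the identity on $C_p$. A *retraction* onto $C_p$ is a holomorphic map $r\colon U\to C_p$, defined on an open neighborhood $U$ of $C_p$, that is the identity on $C_p$. A linearizable embedding has a retraction, namely the bundle projection.

### Previous results

Arnold [A] proved that the embedding is formally linearizable when $N_p$ is non-torsion. He also proved that it is linearizable when $N_p$ is Diophantine, hence for almost every $p$. For torsion $N_p$ the surface is elliptic, and Loray, Thom and Touzet [LTT, Prop. 5.1] showed that linearizability is then equivalent to isotriviality of the fibration.

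Ogus [O, Problem 4.16] asked whether linearizability can fail when $N_p$ is non-torsion. Filip and Tosatti [FT] proved that this happens on a dense $G_\delta$ subset of $B$, for every $E$. Theirs is the only proof I know of, and it has two parts.

* The analytic part builds a normal form in families using Siu's theorem on Stein neighborhoods. It then constructs a formal linearization depending meromorphically on $p$, and controls its convergence with a semicontinuous radius function.
* The algebraic part, credited there to Schütt, shows that non-isotrivial torsion configurations are dense. It uses Jacobian fibrations, logarithmic transformations, a parameter space of rational elliptic surfaces, and a list of the isotrivial ones.

### What is new

**Theorem.** *Let $E$ be any smooth plane cubic. Let $G\subset B$ be the set of $p$ such that $N_p$ is non-torsion and there is no retraction onto $C_p$.*

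*(a) The set $G$ is a dense $G_\delta$ in $B$. For every $p\in G$, the embedding $C_p\subset S_p$ is not linearizable.*

*(b) If $p_1,\dots,p_8\in E$ are linearly independent over $\mathbb Z$, then $\{p_9:(p_1,\dots,p_9)\in G\}$ is a dense $G_\delta$ in $E$.*

Part (a) contains the main theorem of [FT]. Part (b) is a refinement that is not stated there. The main contribution is the proof.

We keep the strategy of [FT], which is to apply Baire's theorem starting from a dense set of bad torsion configurations. We replace both parts of their argument.

* We take limits of retractions instead of constructing linearizations. The analytic part becomes one application of the Arzelà–Ascoli theorem (Lemma 1).
* We use only torsion configurations for which all fibres of the elliptic fibration are irreducible. A retraction then forces the smooth fibres to have $j$-invariant $0$ (Lemma 2). A congruence modulo $3$ excludes this for a dense set of configurations (Lemma 3).

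No result of [A], [LTT] or [FT] is used. Besides basic facts about curves and surfaces, we need only the classical Weierstrass form (see [D, §§1–2] or [M, Lecture II]):

> **(W)** Consider a flat projective family of reduced irreducible curves of arithmetic genus one over a smooth complex curve. Suppose it has a local section through smooth points of the fibres. Then, over a small disc with coordinate $u$, the family is isomorphic to a family of plane cubics $y^2=x^3+a(u)x+b(u)$, with $a$ and $b$ holomorphic.

## 2. Limits of retractions

**Lemma 1.** *The set $R$ of $p\in B$ for which there is a retraction onto $C_p$ is a union of countably many closed sets $R_k\subset B$.*

*Proof.* Blow up $B\times\mathbb P^2$ along the nine disjoint sections $p\mapsto(p,p_i)$. This gives a holomorphic submersion $\mathcal S\to B$ with fibres $S_p$. The curves $C_p$ form a closed submanifold $\mathcal C\cong B\times E$. Fix Hermitian metrics on $\mathcal S$ and $E$. For $k\ge1$ put
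$$W_k=\{x\in\mathcal S:\operatorname{dist}(x,\mathcal C)<1/k\}.$$
Let $R_k$ be the set of $p$ for which there is a retraction $r\colon W_k\cap S_p\to C_p=E$ with $\|dr\|\le k$.

Given any retraction $r\colon U\to C_p$, we may shrink $U$ so that $dr$ is bounded. The compact set $S_p\setminus U$ has positive distance from $\mathcal C$, so $p\in R_k$ for large $k$. Thus $R=\bigcup_kR_k$.

To see that $R_k$ is closed, let $p^\nu\in R_k$ converge to $p\in B$, and let $r_\nu$ be corresponding retractions. Cover $W_k\cap S_p$ by countably many holomorphic charts $V\times\Omega\subset W_k$ in which the map to $B$ is the first projection. Here $V$ is a neighborhood of $p$ and $\Omega\subset\mathbb C^2$ is a ball. Take each chart small enough that the metric on it is comparable to the Euclidean one.

In each chart, the holomorphic maps $r_\nu(p^\nu,\cdot)\colon\Omega\to E$ are defined for large $\nu$ and are uniformly Lipschitz. By Arzelà–Ascoli and a diagonal argument, we may pass to a subsequence that converges locally uniformly in every chart. By the Lipschitz bound, the value of the limit at $x\in W_k\cap S_p$ is
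$$r(x)=\lim_\nu r_\nu(x_\nu)\qquad\text{for any }x_\nu\in S_{p^\nu}\text{ with }x_\nu\to x.$$
This does not depend on the chart, so it defines a holomorphic map $r\colon W_k\cap S_p\to E$. The derivatives also converge, so $\|dr\|\le k$. Taking $x_\nu=(p^\nu,z)\in\mathcal C$ shows that $r(z)=z$ for $z\in C_p$. Hence $p\in R_k$. ∎

## 3. Retractions at torsion configurations

Let $\omega=e^{2\pi i/3}$, and let $E_0=\mathbb C/\mathbb Z[\omega]$ be the elliptic curve with $j$-invariant $0$.

**Lemma 2.** *Let $p\in B$. Suppose that $p_1,\dots,p_8$ are linearly independent over $\mathbb Z$ and that $\sigma(p)$ has finite order $n$. If there is a retraction onto $C_p$, then there is an isogeny $E_0\to E$ of degree $n$.*

Steps 1 and 2 below are classical facts about Halphen pencils; compare [CD, §2]. Step 3 is a version for retractions of the easy direction of [LTT, Prop. 5.1]. Step 4 is the computation behind the types $\mathrm I_1$ and $\mathrm{II}$ in Kodaira's list of singular fibres. We prove all four.

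*Proof.* Drop the subscript $p$, and let $r\colon U\to C$ be a retraction.

**Step 1: the elliptic fibration.** Consider the exact sequences
$$0\to\mathcal O_S((k-1)C)\to\mathcal O_S(kC)\to N^k\to0.$$
We have $H^1(S,\mathcal O_S)=0$. For $0<k<n$ we also have $H^1(C,N^k)=0$, because $N^k$ is nontrivial of degree zero. By induction, $H^1(S,\mathcal O_S((n-1)C))=0$. So a nowhere vanishing section of $N^n\cong\mathcal O_C$ lifts to a section $g$ of $\mathcal O_S(nC)$.

Let $s$ be a section of $\mathcal O_S(C)$ with divisor $C$. Since $s$ and $g$ have no common zero,
$$f=s^n/g\colon S\to\mathbb P^1$$
is a morphism. Write $F_t$ for its fibre over $t$, viewed as a divisor. Then $F_0=nC$. The other fibres are disjoint from $C$, and they have arithmetic genus one by adjunction, since $K_S\sim-C$.

**Step 2: for $t\ne0$, the fibre $F_t$ is reduced and irreducible.** Let $D$ be an irreducible component of $F_t$. It misses $C$, so it is not one of the nine exceptional curves. It is therefore the strict transform of a plane curve of degree $d>0$, with some multiplicity $m_i$ at each $p_i$. The bundle $\mathcal O_S(D)|_C$ is trivial, which means that
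$$\sum_{i=1}^9m_i=3d\qquad\text{and}\qquad\sum_{i=1}^9m_ip_i=0\ \text{ in }E.$$
The second equation can be written as
$$\sum_{i=1}^8(m_i-m_9)p_i+m_9\,\sigma(p)=0.$$
Multiplying by $n$ and using independence gives $m_1=\dots=m_9$. Then $m_9\sigma(p)=0$, so $n$ divides $m_9$, and $d=3m_9\ge3n$. But the whole divisor $F_t\sim nC$ has plane degree $3n$, and all its components have positive degree. Hence $F_t=D$.

**Step 3: the smooth fibres are $n$-fold covers of $E$ with constant $j$-invariant.** The set $T$ of $t\neq0$ for which $F_t$ is smooth is the complement of a finite set in $\mathbb P^1$, so it is connected.

The compact set $f(S\setminus U)$ omits $0$, so $f^{-1}(\Delta)\subset U$ for some disc $\Delta$ around $0$. For $t\in\Delta\cap T$, the fibre $F_t$ is homologous to $F_0=nC$ inside $f^{-1}(\Delta)$. Therefore $r_*[F_t]=n[C]$. So
$$r|_{F_t}\colon F_t\to C=E$$
is a holomorphic map of degree $n$ between curves of genus one, hence an unramified covering.

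The curve $E$ has only finitely many such coverings, one for each subgroup of index $n$ in $\pi_1(E)=\mathbb Z^2$. Thus the holomorphic function $t\mapsto j(F_t)$ takes finitely many values on $\Delta\cap T$. It is therefore equal to a constant $J\in\mathbb C$ on all of $T$.

**Step 4: $J=0$.** Some fibre $F_{t_0}$ with $t_0\ne0$ is singular. Otherwise $S\setminus C$ would be a torus bundle over $\mathbb P^1\setminus\{0\}$, and the topological Euler characteristic would satisfy
$$12=\chi(S)=\chi(S\setminus C)+\chi(C)=0.$$

Since $F_{t_0}$ is reduced, $f$ has a local section through a smooth point of it. By Step 2 and (W), the surface $S$ is given near $F_{t_0}$ by
$$y^2=x^3+a(u)x+b(u),$$
where $u$ is a coordinate centred at $t_0$. The formula for the $j$-invariant gives the identity
$$J\,(4a^3+27b^2)=1728\cdot4a^3.\tag{$*$}$$

The discriminant $4a^3+27b^2$ vanishes at $u=0$, because $F_{t_0}$ is singular. By $(*)$ we get $a(0)=0$, and then $b(0)=0$. Smoothness of $S$ at $(x,y,u)=(0,0,0)$ now forces $b'(0)\ne0$. So the discriminant vanishes to order exactly $2$, while the right side of $(*)$ is $O(u^3)$. Hence $J=0$.

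Thus $F_t\cong E_0$ for all $t\in T$. With a suitable choice of origin on $F_t$, the covering in Step 3 is an isogeny $E_0\to E$ of degree $n$. ∎

**Lemma 3.** *Let $Z\subset E$ be the set of torsion points whose order is not the degree of any isogeny $E_0\to E$. Then $Z$ is dense in $E$.*

*Proof.* An endomorphism of $E_0$ is multiplication by some $\alpha+\beta\omega$ with $\alpha,\beta\in\mathbb Z$. Its degree is
$$\alpha^2-\alpha\beta+\beta^2\equiv(\alpha+\beta)^2\not\equiv2\pmod3.$$
Suppose there were isogenies $E_0\to E$ of both degrees $2^k$ and $2^{k+1}$. Composing one with the dual of the other would give an endomorphism of $E_0$ of degree $2^{2k+1}\equiv2\pmod 3$, which is impossible.

So for infinitely many $k$, the set $Z$ contains all points of order exactly $2^k$. Writing $E=\mathbb C/(\mathbb Z+\tau\mathbb Z)$, these include the points $(\ell+m\tau)/2^k$ with $\ell,m\in\mathbb Z$ and $\ell$ odd. Such points come within $O(2^{-k})$ of every point of $E$. ∎

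## 4. Proof of the Theorem

By Lemma 1, the complement of $G$ in $B$ is the union of the closed sets $R_k$ and $\{p:n\sigma(p)=0\}$, for $k,n\ge1$. Thus $G$ is a $G_\delta$ set.

**(b)** Fix linearly independent points $p_1,\dots,p_8$; they are necessarily distinct. Regard $X=E\setminus\{p_1,\dots,p_8\}$ as a subset of $B$ via $p_9\mapsto(p_1,\dots,p_9)$. On $X$, the map $\sigma$ is a translation.

By Lemma 3, the set $X\cap\sigma^{-1}(Z)$ is dense in $X$. By Lemma 2, it is disjoint from $R$. So each closed set $R_k\cap X$ is nowhere dense in $X$. Each set $\{n\sigma=0\}\cap X$ is finite. By Baire's theorem, $G\cap X$ is a dense $G_\delta$ in $X$, hence in $E$.

**(a)** Linearly independent $8$-tuples are dense in $E^8$, since each successive point only has to avoid a countable set. So (b) shows that $G$ is dense in $B$. Finally, a linearizable embedding has a retraction, so $C_p\subset S_p$ is not linearizable for any $p\in G$. ∎

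## References

[A] V. I. Arnold, *Bifurcations of invariant manifolds of differential equations and normal forms of neighborhoods of elliptic curves*, Funct. Anal. Appl. **10** (1976), 249–259.

[CD] S. Cantat and I. Dolgachev, *Rational surfaces with a large group of automorphisms*, J. Amer. Math. Soc. **25** (2012), 863–905.

[D] P. Deligne, *Courbes elliptiques: formulaire (d'après J. Tate)*, in Modular Functions of One Variable IV, Lecture Notes in Math. **476**, Springer, 1975, 53–73.

[FT] S. Filip and V. Tosatti, *Nonlinearizable embeddings of elliptic curves in rational surfaces*, arXiv:2605.04160 (2026).

[LTT] F. Loray, O. Thom and F. Touzet, *Two-dimensional neighborhoods of elliptic curves: formal classification and foliations*, Mosc. Math. J. **19** (2019), 357–392.

[M] R. Miranda, *The Basic Theory of Elliptic Surfaces*, ETS Editrice, Pisa, 1989.

[O] A. Ogus, *The formal Hodge filtration*, Invent. Math. **31** (1975/76), 193–228.
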